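# Finite length of extended holonomic 𝒟-modules by Noether normalisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reichardt proved that on a quasi-compact smooth rigid analytic space, a holonomic $\mathcal D$-module extends to a module of finite length over the Ardakov–Wadsley sheaf of infinite-order differential operators. We give a short proof. For a suitable function $f$, each Banach completion of the module is finite over the Tate algebra in the commuting operators $\pi^n\partial_i-\partial_i(f)$. The number of generators is bounded independently of $n$, and it bounds the length.

## 1. Introduction

Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$, with valuation ring $R$, uniformiser $\pi$ and residue field $k$. Rigid spaces are quasi-separated and equidimensional. For a smooth rigid $K$-space $X$, let $\mathcal D_X$ be the sheaf of finite-order differential operators. We write $\widehat{\mathcal D}_X$ for the sheaf "D-cap" of Ardakov and Wadsley [AW19].

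**Theorem 1** (Reichardt [R]). *Let $X$ be a quasi-compact smooth rigid $K$-space, for example a smooth affinoid, and let $\mathcal M$ be a holonomic $\mathcal D_X$-module. Then*
$$E_X(\mathcal M)=\widehat{\mathcal D}_X\otimes_{\mathcal D_X}\mathcal M$$
*has finite length in the category of coadmissible $\widehat{\mathcal D}_X$-modules, and hence in the category of weakly holonomic $\widehat{\mathcal D}_X$-modules.*

**Previous work.** Ardakov, Bode and Wadsley [ABW] showed that $E_X(\mathcal M)$ is weakly holonomic, and that weakly holonomic modules can have infinite length. Hallopeau independently obtained Theorem 1 for curves with good reduction; see [H] and the remark ending [R, §5].

The only proof of the general case known to me is Reichardt's. It reduces to a polydisc by Kashiwara's equivalence for $\widehat{\mathcal D}$-modules [AW18], after showing that extension commutes with side-changing and closed pushforward. It then develops Hilbert polynomials and multiplicities over completed Weyl algebras, compares two dimension theories homologically, and proves that associated graded modules stabilise. Finally, it uses the Bernstein inequality of [AW13, Corollary 7.4] to bound length by multiplicity.

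**What is new.** The contribution of this paper is a proof that needs none of these steps. It works directly on a coordinate chart, with an arbitrary affine formal model and no extension of $K$. No form of Bernstein's inequality is assumed. Instead, the inequality for cyclic modules over the Banach completions follows from the argument (Remark 6).

The main observation is that a Noether normalisation of the characteristic variety modulo $\pi$ can be chosen of the form $\xi-df$. Its components then lift to *commuting* differential operators $z_1,\dots,z_d$. Commutators with the original coordinates differentiate functions of the $z_i$, and this forces every nonzero subquotient to have positive rank over $K\langle z_1,\dots,z_d\rangle$.

**Credit for ingredients.** The lemmas of §3 are standard commutative algebra, proved here for completeness. Lemma 3 is Nagata's proof of Noether normalisation. Using $p$-th powers in a normalisation to control derivatives is familiar from Kedlaya [K] and Achinger [A]; see also [Z, Appendix D]. Rescaling symbols by powers of $\pi$ is as in [AW13, §3] and [ABW, §3]. The formal limit and covering steps are as in [R]. Ding [D] uses uniform finiteness over a commutative subalgebra, together with ranks, in a different finite-length problem for locally analytic representations.

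## 2. Definitions and foundations

A *chart* is a smooth affinoid $\operatorname{Sp}A$ with functions $x_1,\dots,x_d\in A$ whose differentials form a basis of the cotangent sheaf. The dual derivations $\partial_1,\dots,\partial_d$ commute. The ring of differential operators
$$D=\bigoplus_\alpha A\,\partial^\alpha$$
is noetherian, and $\operatorname{gr}D=A[\xi]=A[\xi_1,\dots,\xi_d]$ for the order filtration.

A finitely generated $D$-module $M$ is *holonomic* if, for a good filtration, the support of $\operatorname{gr}M$ in $\operatorname{Spec}A[\xi]$ has dimension at most $d$. Equivalently, $\operatorname{Ext}^i_D(M,D)=0$ for $i<d$; see [MN, §1.2] and [HTT, Theorem D.4.3]. Submodules of holonomic modules are holonomic. For a cyclic module $D/I$, holonomicity means
$$\dim A[\xi]/\operatorname{gr}I\le d.$$
A $\mathcal D_X$-module is holonomic if $X$ has an admissible covering by charts on each of which it has the form $\mathcal D\otimes_DM$ with $M$ holonomic.

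**The Banach algebras.** Fix a chart and a surjection $K\langle t_1,\dots,t_m\rangle\to A$. Let $\mathcal A$ be the image of $R\langle t_1,\dots,t_m\rangle$, and let $a_j$ be the image of $t_j$. Bars denote reduction modulo $\pi$. The ring $\mathcal A$ is noetherian, and $\bar a_1,\dots,\bar a_m$ generate the $k$-algebra $\bar{\mathcal A}=\mathcal A/\pi\mathcal A$.

After rescaling the $x_i$, and the $\partial_i$ inversely, we may assume $x_i\in\mathcal A$. Derivations of $A$ are bounded [AW19, §2.4], so we can fix $c\ge1$ with
$$\pi^c\partial_i(\mathcal A)\subseteq\pi\mathcal A\qquad(1\le i\le d).\tag{1}$$

For $n\ge c$, let $U_n$ be the $\pi$-adic completion of the subring $\bigoplus_\alpha\mathcal A\,(\pi^n\partial)^\alpha$ of $D$, and put $D_n=U_n[1/\pi]$. By (1), the reduction of $U_n$ is a commutative ring independent of $n$:
$$U_n/\pi U_n=S:=\bar{\mathcal A}[\xi_1,\dots,\xi_d],\qquad \pi^n\partial_i\longmapsto\xi_i.\tag{2}$$
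By definition, the ring of sections of $\widehat{\mathcal D}$ on the chart is $\widehat D=\varprojlim_nD_n$.

We use the following foundational facts.

- **(F1)** The algebra $\widehat D=\varprojlim D_n$ is Fréchet–Stein [AW19, Theorem 6.4]. By [ST, §3], its coadmissible modules form an abelian category containing the finitely presented modules. On this category the functor $C\mapsto C_n:=D_n\otimes_{\widehat D}C$ is exact for all large $n$, and $C=\varprojlim C_n$.
- **(F2)** On a chart, taking global sections is an equivalence of abelian categories from coadmissible $\widehat{\mathcal D}$-modules to coadmissible $\widehat D$-modules [AW19, Theorem 9.5]. Applied to a finite presentation of $M$, this shows that the extension of $\mathcal D\otimes_DM$ corresponds to $\widehat D\otimes_DM$.
- **(F3)** The weakly holonomic modules are the coadmissible ones on which $\operatorname{Ext}^i_{\widehat D}(-,\widehat D)$ vanishes locally for $i<d$. They form an abelian subcategory, which contains $E_X(\mathcal M)$ for every holonomic $\mathcal M$ [ABW, Propositions 7.1 and 7.2].

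Fact (F3) is used only for the final clause of Theorem 1.

## 3. Three commutative lemmas

**Lemma 2.** *If $\pi$ is a non-zero-divisor in a commutative noetherian ring $B$, then $\dim B/\pi B\le\dim B[1/\pi]$.*

*Proof.* Let $\mathfrak p_0\subsetneq\dots\subsetneq\mathfrak p_e$ be primes containing $\pi$. We construct primes $\mathfrak q_0\subsetneq\dots\subsetneq\mathfrak q_e$ with $\pi\notin\mathfrak q_i$ and $\mathfrak q_i\subseteq\mathfrak p_i$. For $\mathfrak q_0$, take a minimal prime of $B$ inside $\mathfrak p_0$. It consists of zero-divisors, so it does not contain $\pi$.

Given $\mathfrak q_i$ with $i<e$, let $\Sigma$ be the finite nonempty set of primes minimal over $\mathfrak q_i+(\pi)$. None of them contains $\mathfrak p_{i+1}$, because $\mathfrak q_i+(\pi)\subseteq\mathfrak p_i\subsetneq\mathfrak p_{i+1}$. By prime avoidance, choose $h\in\mathfrak p_{i+1}$ outside all of them. In particular $h\notin\mathfrak q_i$.

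Let $\mathfrak q_{i+1}\subseteq\mathfrak p_{i+1}$ be minimal over $\mathfrak q_i+(h)$. By Krull's principal ideal theorem it has height one over $\mathfrak q_i$. If it contained $\pi$, it would therefore belong to $\Sigma$, contrary to the choice of $h$. ∎

**Lemma 3** (Nagata). *Let $G$ be a commutative $k$-algebra of dimension at most $d$ which is finite over the subalgebra generated by elements $\xi_1,\dots,\xi_d,b_1,\dots,b_m$. Then there are polynomials $H_1,\dots,H_d$ in $m$ variables with integer coefficients such that $G$ is finite over the subalgebra generated by*
$$\xi_1-H_1(b),\ \dots,\ \xi_d-H_d(b).$$

*Proof.* We may assume $G\ne0$. We use induction on $m$, the case $m=0$ being trivial.

Modulo each minimal prime of $G$, the $d+1$ elements $b_m,\xi_1,\dots,\xi_d$ are algebraically dependent over $k$. A power of the product of these finitely many relations is a nonzero polynomial $F$ with $F(b_m,\xi_1,\dots,\xi_d)=0$ in $G$.

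Choose $e>\deg F$. For the exponents $\alpha$ occurring in $F$, the integers $\alpha_0+\alpha_1e+\dots+\alpha_de^d$ are distinct. Hence
$$F\bigl(Y,\;Z_1+Y^{e},\;\dots,\;Z_d+Y^{e^d}\bigr),$$
as a polynomial in $Y$ over $k[Z_1,\dots,Z_d]$, has leading coefficient in $k^\times$.

Put $\xi_i'=\xi_i-b_m^{e^i}$. Then $b_m$ is integral over $k[\xi'_1,\dots,\xi_d']$. So $G$ is finite over $k[\xi'_1,\dots,\xi'_d,b_1,\dots,b_{m-1}]$, and the induction hypothesis applies. ∎

From now on, put $T^\circ=R\langle Z_1,\dots,Z_d\rangle$ and $T=T^\circ[1/\pi]$. The Tate algebra $T$ is a noetherian domain.

**Lemma 4.** *A proper ideal of $T$ that is stable under every $\partial/\partial Z_i$ is zero.*

*Proof.* By the Nullstellensatz for $T$, the ideal has a zero $w$ in the closed unit polydisc over a finite extension of $K$. If $F$ lies in the ideal, then $F$ and all its derivatives vanish at $w$. Since $\operatorname{char}K=0$, Taylor's formula gives $F(w+Z)=0$, so $F=0$. ∎

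## 4. The proof

We keep the chart and the notation of §2.

**Proposition 5.** *Let $J\subseteq S$ be an ideal with $\dim S/J\le d$. There is an integer $r$ with the following property. For every $n\ge c$ and all $Q_1,\dots,Q_s\in U_n$ whose reductions generate $J$, the $D_n$-module*
$$N=D_n\Big/\sum_jD_nQ_j$$
*has length at most $r$.*

*Proof.* **Step 1: choice of $f$ and $r$.** Put $q=p^c$. The algebra $G=S/J$ is finite over the subalgebra generated by the $\xi_i$ and the $\bar a_j^{\,q}$. By Lemma 3 there are $h_1,\dots,h_d\in\mathcal A$, each an integer polynomial in $a_1^q,\dots,a_m^q$, such that $G$ is finite over $k[\zeta]=k[\zeta_1,\dots,\zeta_d]$, where $\zeta_i=\xi_i-\bar h_i$. Choose $v_1,\dots,v_r\in S$ with
$$S=\sum_{l=1}^r k[\zeta]\,v_l+J.\tag{3}$$

Since $\pi^c$ divides $q$, (1) gives $\partial_i(a^q)=qa^{q-1}\partial_i(a)\in\pi\mathcal A$ for every $a\in\mathcal A$. Hence $\partial_i(h_j)\in\pi\mathcal A$ for all $i,j$. Set
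$$f=x_1h_1+\dots+x_dh_d.$$
Then
$$\partial_i(f)=h_i+\sum_jx_j\,\partial_i(h_j)\in h_i+\pi\mathcal A.\tag{4}$$
None of these choices involves $n$ or the $Q_j$.

**Step 2: commuting operators.** Given $n\ge c$, put
$$z_i=\pi^n\partial_i-\partial_i(f)\in U_n.$$
By (2) and (4), $z_i$ reduces to $\zeta_i$. Moreover
$$[z_i,z_j]=\pi^n\bigl(\partial_j\partial_i(f)-\partial_i\partial_j(f)\bigr)=0,\qquad [z_i,x_j]=\pi^n\delta_{ij}.$$
As $U_n$ is $\pi$-adically complete, $F\mapsto F(z)$ defines ring homomorphisms $T^\circ\to U_n$ and $T\to D_n$. We have
$$[F(z),x_j]=\pi^n\,\frac{\partial F}{\partial Z_j}(z)\qquad(F\in T).\tag{5}$$
This holds for polynomials by the Leibniz rule, and for all $F$ by continuity.

**Step 3: $N$ is generated by $r$ elements over $T$.** Lift each $v_l$ to $\tilde v_l\in U_n$, and consider the $R$-linear map
$$(T^\circ)^r\oplus U_n^s\longrightarrow U_n,\qquad \bigl((F_l),(u_j)\bigr)\longmapsto\sum_lF_l(z)\,\tilde v_l+\sum_ju_jQ_j.$$
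By (3), it is surjective modulo $\pi$. Its source and target are $\pi$-adically complete and separated, so it is surjective by successive approximation. Inverting $\pi$ shows that the images of $\tilde v_1,\dots,\tilde v_r$ generate $N$ over $T$.

**Step 4: length is at most rank.** Let $N'$ be a nonzero $D_n$-subquotient of $N$. If $F(z)$ annihilates $N'$, then so does $[F(z),x_j]$. By (5), the proper ideal $\operatorname{Ann}_T(N')$ is stable under all $\partial/\partial Z_j$. It is therefore zero by Lemma 4.

By Step 3, $N'$ is finitely generated over the domain $T$. Being faithful, it has positive rank, where rank means dimension after tensoring with the fraction field of $T$. Rank is additive in exact sequences, so every strict chain of $D_n$-submodules of $N$ has length at most $\operatorname{rank}_TN\le r$. ∎

**Proof of Theorem 1.** We first work on a chart, with a cyclic holonomic module $M=D/I$.

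*A uniform bound over $D_n$.* Let $\mathfrak a=\operatorname{gr}I\cap\mathcal A[\xi]$, and let $J$ be its image in $S$. The noetherian ring $B=\mathcal A[\xi]/\mathfrak a$ has no $\pi$-torsion, and
$$B[1/\pi]=A[\xi]/\operatorname{gr}I,\qquad B/\pi B=S/J.$$
Holonomicity and Lemma 2 give $\dim S/J\le d$. Let $r$ be the integer that Proposition 5 attaches to $J$.

Choose nonzero homogeneous generators $\sigma_1,\dots,\sigma_s$ of $\mathfrak a$, of degrees $\nu_1,\dots,\nu_s$. Each $\sigma_j$ is the principal symbol of an operator $P_j=\sum_{|\alpha|\le\nu_j}b_{j\alpha}\partial^\alpha$ in $I$. Put
$$Q_j=\pi^{n\nu_j}P_j=\sum_{|\alpha|\le\nu_j}\pi^{n(\nu_j-|\alpha|)}\,b_{j\alpha}\,(\pi^n\partial)^\alpha.$$
The coefficients with $|\alpha|=\nu_j$ are those of $\sigma_j$. The others lie in $\pi\mathcal A$ once $n$ is large. So for all large $n$, each $Q_j$ lies in $I\cap U_n$ and reduces to $\bar\sigma_j$.

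The module $D_n\otimes_DM=D_n/D_nI$ is a quotient of $D_n/\sum_jD_nQ_j$. By Proposition 5, it has length at most $r$ for all large $n$.

*Passage to $\widehat D$.* If $C$ is a nonzero coadmissible module, then $C_{n_0}\ne0$ for some $n_0$ by (F1). Since $C_{n_0}=D_{n_0}\otimes_{D_n}C_n$, we get $C_n\ne0$ for all $n\ge n_0$.

Apply this to the successive quotients of a finite strict chain of coadmissible submodules of $\widehat D\otimes_DM$. By exactness, for large $n$ we obtain a strict chain of the same length in $D_n\otimes_DM$. Hence $\widehat D\otimes_DM$ has length at most $r$ as a coadmissible module.

*The general case.* Any holonomic $D$-module $M$ is a quotient of a finite direct sum of its cyclic submodules, which are holonomic. By right exactness of the tensor product, $\widehat D\otimes_DM$ has finite length.

Since $X$ is quasi-compact, it has a finite admissible covering by charts $X_1,\dots,X_t$ on each of which $\mathcal M$ comes from a holonomic module. By (F2), each $E_X(\mathcal M)|_{X_i}$ has finite length, say $\ell_i$. A strict inclusion of coadmissible submodules of $E_X(\mathcal M)$ remains strict on at least one $X_i$. Thus $E_X(\mathcal M)$ has length at most $\ell_1+\dots+\ell_t$. By (F3), the same bound holds in the category of weakly holonomic modules. ∎

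## 5. Complements

**Remark 6 (Bernstein's inequality).** In Proposition 5, let $Z_i$ act on $S/J$ by $\zeta_i$, and let $\rho$ be the rank of $S/J$ over $k[Z_1,\dots,Z_d]$. By Step 3, the module $L=U_n/\sum_jU_nQ_j$ is finite over $T^\circ$, and $L/\pi L=S/J$. Nakayama's lemma at the prime $\pi T^\circ$ gives $\operatorname{rank}_TN\le\rho$. So $N$ has length at most $\rho$.

If $\dim S/J<d$, then $\rho=0$ and hence $N=0$. In other words, $N\ne0$ forces $\dim S/J\ge d$. This is Bernstein's inequality for cyclic $D_n$-modules, on any chart and for every $n\ge c$.

**Example 7.** Take $A=K\langle x\rangle$ and $M=D/D(x\partial-\lambda)$ with $\lambda\in K$. Then $S/J=k[x,\xi]/(x\xi)$, which is generated by $1$ and $x$ over $k[\xi-x]$. Steps 2–4 apply with $f=x^2/2$, that is, with $z=\pi^n\partial-x$. So $\widehat D\otimes_DM$ has length at most $2$ for every $\lambda$.

The other two theorems stated in the introduction of [R] are consequences of Theorem 1. For completeness we recall the deduction, which is Reichardt's.

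**Corollary 8.** *Let $X$ be quasi-compact and smooth, let $Y\subseteq X$ be a closed analytic subset with complement $j\colon V\to X$, and let $\mathcal E$ be an integrable connection on $X$. For every $i\ge0$, the modules $\mathrm R^ij_*(\mathcal E|_V)$ and $\underline{\mathcal H}^i_Y(\mathcal E)$ are weakly holonomic of finite length.*

*Proof.* They are coadmissible and weakly holonomic by [ABW, Theorems 10.5 and 10.6]. By the covering argument above, we may assume that $X=\operatorname{Sp}A$ is a chart and that $Y$ is cut out by $g_1,\dots,g_t\in A$.

For $g\in A$, put $X_g=\{g\ne0\}$. The $D$-module $\mathcal E(X)[1/g]$ is holonomic [MN, Théorème 3.2.1]. The $\widehat D$-module $\mathcal E(X_g)$ is coadmissible by the first sentence. By [BB, Proposition 2.14], this implies that
$$\widehat D\otimes_D\mathcal E(X)[1/g]\longrightarrow\mathcal E(X_g)$$
is surjective. (For constant $g$, surjectivity is immediate.) So $\mathcal E(X_g)$ has finite length by Theorem 1. Taking $g=1$, so does $\mathcal E$.

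The global sections of $\mathrm R^ij_*(\mathcal E|_V)$ are the cohomology of the Čech complex of the covering $\{X_{g_l}\}$ of $V$ [ABW, §§10.1 and 10.5]. Its terms are finite sums of modules $\mathcal E(X_g)$, so its cohomology has finite length. The claim for local cohomology follows from the exact sequence
$$0\to\underline{\mathcal H}^0_Y(\mathcal E)\to\mathcal E\to j_*(\mathcal E|_V)\to\underline{\mathcal H}^1_Y(\mathcal E)\to0$$
and the isomorphisms $\underline{\mathcal H}^i_Y(\mathcal E)\cong\mathrm R^{i-1}j_*(\mathcal E|_V)$ for $i\ge2$. ∎
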